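\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tf}{\tilde f}
\newcommand{\tmu}{\tilde\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{A short proof of convergence to stable L\'evy motion for billiards with several flat cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jung, P\`ene and Zhang proved a stable limit theorem, and its functional version in the $M_1$-topology, for dispersing billiards with several possibly asymmetric cusps at flat points. We give a much shorter proof of both statements, with the same constants, from the same background on the hyperbolicity of the induced map. The long excursions are compared in total variation with an independent sequence, so that neither point processes nor a condition on vanishing small jumps is needed. The analysis of a cusp is reduced to a symmetric identity for one free flight and an exact formula for the law of the depth of an excursion.
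\end{abstract}

\tableofcontents

\section{Introduction}

Birkhoff sums of a strongly chaotic system usually fluctuate like a Brownian motion. This can fail when the phase space contains traps, since a few long stays in the traps may outweigh the rest of the orbit. Dispersing billiards with cusps are a mechanical example.

For cusps with nonzero curvature, Chernov and Markarian \cite{CM07} proved polynomial mixing, and B\'alint, Chernov and Dolgopyat \cite{BCD11} found a Gaussian limit at the scale $\sqrt{n\log n}$. Zhang \cite{Zha17} showed that mixing is slower when the curvature vanishes at the vertex, and Jung and Zhang \cite{JZ18} obtained a stable law for one symmetric flat cusp. Jung, P\`ene and Zhang \cite{JPZ} treated several asymmetric cusps and proved convergence to a L\'evy motion. Independently, Melbourne and Varandas \cite{MV20} proved functional limit theorems for one cusp by means of Young towers, starting from the stable law of \cite{JZ18} for the return time. Other modes of convergence are studied in \cite{JMPVZ,FFMT,CKM}, which build on these papers. Our purpose is to give a simpler proof of the main results of \cite{JPZ}.

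We begin with their model. The table $Q\subset\mathbb R^2$ is bounded by finitely many, and at least three, dispersing $C^3$ curves $\Gamma_i$, listed clockwise. Each vertex $P_i=\Gamma_i\cap\Gamma_{i+1}$ is an ordinary corner or a cusp, and $\cJ$ is the set of labels of the cusps. For $i\in\cJ$, in Cartesian coordinates $(s,z)$ centred at $P_i$, the two walls are graphs over $s\ge0$ with
\begin{equation}\label{walls}
z_{i,\pm}(s)=\pm\frac{C_{i,\pm}}{\beta_i}s^{\beta_i}+\cO(s^{2\beta_i-1}),\qquad
z'_{i,\pm}(s)=\pm C_{i,\pm}s^{\beta_i-1}+\cO(s^{2\beta_i-2}).
\end{equation}
Here $\beta_i\ge2$, $C_{i,\pm}\ge0$ and $\bar C_i:=(C_{i,+}+C_{i,-})/2>0$. Away from the cusps, the curvature $K$ of $\partial Q$ has a positive lower bound. The tangent trajectory issuing from a cusp does not end in another cusp. We assume that $\beta:=\max_{i\in\cJ}\beta_i>2$, and put
$$
\cJ_*:=\{i\in\cJ:\beta_i=\beta\},\qquad \alpha_i:=\frac{\beta_i}{\beta_i-1},\qquad \alpha:=\frac{\beta}{\beta-1}\in(1,2).
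$$

A collision is a pair $(r,\varphi)$, where $r$ is clockwise arclength and $\varphi\in[0,\pi]$ is the clockwise angle from the tangent to the outgoing velocity. The billiard map $T$ acts on the space $\cM$ of collisions and preserves $d\mu=(2|\partial Q|)^{-1}\sin\varphi\,dr\,d\varphi$. For $f:\cM\to\mathbb R$ we study
$$
\cS_nf:=\sum_{k=0}^{n-1}f\circ T^k,\qquad W_n(t):=n^{-1/\alpha}\cS_{[nt]}f .
$$

We use the inducing method of \cite{Mar04,CZ05}, with the section chosen in \cite{JPZ}. Fix a small $\epsilon>0$ such that no free flight joins two of the discs $B_\epsilon(P_i)$, $i\in\cJ$. Let $M$ be the set of collisions outside these discs, $\cR$ the first return time to $M$, and
$$
F:=T^{\cR},\qquad \tmu:=\mu(\,\cdot\,|M),\qquad \tf:=\cS_{\cR}f,\qquad S_ng:=\sum_{k=0}^{n-1}g\circ F^k .
$$
Let $M_i$ be the set of $x\in M$ whose next collision is in $B_\epsilon(P_i)$. Outside $\bigcup_iM_i$ we have $\cR=1$.

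As in \cite{JPZ}, the starting point is that $F$ is a uniformly hyperbolic map with singularities in the sense of Chernov and Zhang \cite{CZ09}. Zhang \cite{Zha17} writes out the verification for symmetric cusps. It is taken over for all the tables above in \cite{JPZ}, and we do the same, without a new verification. The two consequences that we need, decay of correlations and the growth lemma, are stated in Section~\ref{sec:hyp}. We also quote the lifting theorem of \cite{MZ15} and some classical probability. Every estimate on cusp excursions that we use is proved here.

The proof in \cite{JPZ} divides each excursion into three periods, finds the tail of $\cR$ by a Tauberian argument, proves convergence of point processes, and controls the small jumps by fourth moments. Three observations replace these steps.
\begin{enumerate}
\item One free flight gives a relation that is symmetric in its two ends. This yields the adiabatic invariant along the whole excursion at once. Moreover, the measure of the excursions that pass a given depth is exactly the flux through the cusp at that depth.
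\item A long excursion enters and leaves along lines that almost hit the vertex. Together with the growth lemma, this shows that two long excursions rarely occur close together. We need no description of the level sets of $\cR$.
\item The resulting estimate gains a power, so we can truncate at a power of $n$ strictly below $n^{1/\alpha}$. A crude variance bound disposes of everything under this level. What lies above it is close in total variation to an independent sequence.
\end{enumerate}

Several ingredients are borrowed. The adiabatic invariant and the function $G$ of the appendix come from \cite{CM07,BCD11,Zha17,JZ18,JPZ}. For infinite cusps, Lenci, P\`ene and Zhang \cite{LPZ} state the invariant in the multiplicative form used here, and count each excursion at its turning point, which is close in spirit to our flux formula. The approximation of $\tf$ by a multiple of $\cR$, and the use of the growth lemma to exclude clusters, are from \cite{JZ18}. The comparison with independent variables is Lindeberg's replacement method, used for Poisson approximation in \cite{CC13}. We combine it with the device for opening a time gap from \cite{HSV99,PS18}. That device and the Rademacher--Menshov inequality are also used in \cite{JPZ}.

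Section~\ref{sec:main} states the theorems, and Section~\ref{sec:lift} reduces them to a limit theorem for $F$. The latter is proved in Section~\ref{sec:induced}. The appendix contains the geometry of a cusp.

\section{Main result}\label{sec:main}

For $\xi\in[-1,1]$ and $s>0$, let $\mathcal Z_{\alpha,\xi,s}$ be a stable random variable with
$$
\E\, e^{it\mathcal Z_{\alpha,\xi,s}}=\exp\Big(-|ts|^\alpha\big(1-i\xi\sign(t)\tan\tfrac{\pi\alpha}2\big)\Big),
$$
and let $C_\alpha:=1/(\Gamma(1-\alpha)\cos(\pi\alpha/2))$. For $\gamma\in(0,1)$, let $\mathcal H_\gamma$ be the class of functions that are $\gamma$-H\"older on the interior of each $\Gamma_i\times[0,\pi]$. Such a function $f$ has limits $\tf_{i,-}(\varphi)$ and $\tf_{i,+}(\varphi)$ at $P_i$ along $\Gamma_i$ and $\Gamma_{i+1}$. For $i\in\cJ_*$ put
$$
I_{f,i}:=\frac14\int_0^\pi\big(\tf_{i,-}(\varphi)+\tf_{i,+}(\varphi)\big)\sin^{1/\alpha}\varphi\,d\varphi,\qquad
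\sigma_{f,i}^\alpha:=\frac{2|I_{f,i}|^\alpha}{\beta\bar C_i^{\alpha-1}|\partial Q|},
$$
and $\xi_{f,i}:=\sign I_{f,i}$. The following are Theorems 2.1 and 2.2 of \cite{JPZ}.

\begin{theorem}[Stable law]\label{thm:stable}
Let $Q$ be a table as above. Let $f\in\mathcal H_\gamma$ satisfy $\mu(f)=0$ and $I_{f,i}\ne0$ for some $i\in\cJ_*$. Then, under $\mu$,
\begin{equation}\label{stable}
n^{-1/\alpha}\cS_nf\ \xrightarrow{\ d\ }\sum_{i\in\cJ_*,\ I_{f,i}\ne0}\mathcal Z_{\alpha,\,\xi_{f,i},\,C_\alpha^{-1/\alpha}\sigma_{f,i}},
\end{equation}
where the summands are independent.
\end{theorem}

\begin{theorem}[Functional limit theorem]\label{thm:levy}
Suppose in addition that, for each $i\in\cJ_*$, either $f\ge0$ or $f\le0$ on a neighbourhood $\mathcal U_i$ of $P_i\times[0,\pi]$. Then $W_n$ converges in distribution in $\mathbb D([0,1])$, for the $M_1$-metric, to the $\alpha$-stable L\'evy motion whose law at time $1$ is the limit in \eqref{stable}. The convergence fails for the $J_1$-metric.
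\end{theorem}

Multiplying characteristic functions identifies the limit in \eqref{stable} as $\mathcal Z_{\alpha,\xi_f,C_\alpha^{-1/\alpha}\sigma_f}$, where
$$
\sigma_f^\alpha:=\sum_{i\in\cJ_*}\sigma_{f,i}^\alpha,\qquad
\xi_f:=\sigma_f^{-\alpha}\sum_{i\in\cJ_*}\xi_{f,i}\,\sigma_{f,i}^\alpha .
$$
We refer to \cite{Whi02} for the Skorokhod topologies.

\section{Proofs of Theorems \ref{thm:stable} and \ref{thm:levy} by inducing}\label{sec:lift}

\subsection{The stable law and $M_1$-convergence}

Both theorems come from the next statement, which needs no sign condition.

\begin{theorem}\label{thm:induced}
Let $f$ be as in Theorem~\ref{thm:stable}. Under $\tmu$, the processes $(n^{-1/\alpha}S_{[nt]}\tf)_{t\ge0}$ converge in distribution, in the $J_1$-topology, to the L\'evy motion $\tilde{\mathcal Y}$ such that $\tilde{\mathcal Y}(1)$ has the law of $\mathcal Z_{\alpha,\xi_f,s}$ with $s=(C_\alpha\mu(M))^{-1/\alpha}\sigma_f$.
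\end{theorem}

To return to $T$ we use a general result on ergodic maps. For measurable $g:\cM\to\mathbb R$, define on $M$ the functions $\tilde g:=\cS_\cR g$ and
$$
g^*:=\min\Big\{\max_{0\le k\le l\le\cR}(\cS_kg-\cS_lg),\ \max_{0\le k\le l\le\cR}(\cS_lg-\cS_kg)\Big\}.
$$

\begin{proposition}[{\cite[Theorem 2.2 and Proposition 2.8]{MZ15}}]\label{prop:MZ}
Suppose that, under $\tmu$, the processes $(n^{-1/\alpha}S_{[nt]}\tilde g)_{t\ge0}$ converge in distribution to $\tilde{\mathcal Y}$ in the $M_1$-topology, and that $n^{-1/\alpha}\max_{k\le n}g^*\circ F^k\to0$ in probability. Then, under $\mu$, the processes $(n^{-1/\alpha}\cS_{[nt]}g)_{t\ge0}$ converge in distribution to $(\tilde{\mathcal Y}(t\mu(M)))_{t\ge0}$ in the $M_1$-topology.
\end{proposition}

This limit is almost surely continuous at $t=1$. We may therefore evaluate at $t=1$, where its law is the one in \eqref{stable}, or restrict to $[0,1]$.

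\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $g:=\tf$ on $M$ and $g:=0$ elsewhere. Then $\tilde g=\tf$ and $g^*=0$, so Theorem~\ref{thm:induced} and Proposition~\ref{prop:MZ} show that $n^{-1/\alpha}\cS_ng$ has the required limit. Put $\chi(x):=\cS_kf(x)$, where $k\ge0$ is minimal with $T^kx\in M$. Then $f-g=\chi-\chi\circ T$. Hence $n^{-1/\alpha}(\cS_nf-\cS_ng)=n^{-1/\alpha}(\chi-\chi\circ T^n)$ tends to $0$ in probability.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:levy}]
Take $\epsilon$ so small that, for $i\in\cJ_*$, all collisions in $B_\epsilon(P_i)$ belong to $\mathcal U_i$. In an excursion starting from such an $M_i$, only the first term can have the wrong sign, so $f^*\le\|f\|_\infty$ there. Elsewhere $f^*\le\|f\|_\infty\cR$. By Lemma~\ref{lem:cusp}(a) below, for each $c>0$ and large $n$,
$$
\tmu\Big(\max_{k\le n}f^*\circ F^k>cn^{1/\alpha}\Big)\le\sum_{i\in\cJ\setminus\cJ_*}\cO(n^{1-\alpha_i/\alpha}).
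$$
This tends to $0$ because $\alpha_i>\alpha$ in the sum. Proposition~\ref{prop:MZ} applies with $g=f$.
\end{proof}

\subsection{Failure of $J_1$-convergence}

The size of the largest jump is a $J_1$-continuous function on $\mathbb D([0,1])$. For $W_n$ it is at most $n^{-1/\alpha}\|f\|_\infty$, whereas for the L\'evy motion it is almost surely positive. This familiar argument gives the last assertion of Theorem~\ref{thm:levy}.

\section{Proof of Theorem \ref{thm:induced} (the induced system)}\label{sec:induced}

Constants may depend on $Q$, $\epsilon$ and $f$. We write $a\asymp b$ when $a/b$ lies between two positive constants.

\subsection{Hyperbolicity of the induced map}\label{sec:hyp}

We use the standard terminology of \cite{CM06}. Unstable curves describe diverging wave fronts and stable curves describe converging ones. In our coordinates they satisfy $d\varphi/dr\le-K$ and $d\varphi/dr\ge K$, respectively. All forward images of a stable manifold of $F$ are stable curves, and its points hit the same walls and return to $M$ at the same times. The same holds for unstable manifolds in the past.

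An unstable curve in $M$ is \emph{regular} if its curvature is bounded by a fixed large constant and it crosses none of the homogeneity lines $\min(\varphi,\pi-\varphi)=l^{-2}$, $l\ge l_0$. We denote length by $|\cdot|$. Let $\|g\|_{\rm s}$ be the sum of $\|g\|_\infty$ and the H\"older constant of $g$, with exponent $\gamma/2$, along homogeneous stable manifolds. Define $\|g\|_{\rm u}$ in the same way with unstable manifolds.

The maps $T$ and $F$ are ergodic, and $F$ has the following two properties.
\begin{itemize}
\item[(F1)] \emph{Decay of correlations.} There are $C>0$ and $\theta\in(0,1)$ such that
$$|\cov_{\tmu}(g_1,g_2\circ F^k)|\le C\|g_1\|_{\rm u}\|g_2\|_{\rm s}\,\theta^k\qquad(k\ge0).$$
\item[(F2)] \emph{Distortion bound and growth lemma.} There are $C>0$ and $p\in(0,1]$ such that the following holds for all regular unstable curves $U$ and all $k\ge0$. The image $F^kU$ splits into countably many unstable curves $V$, on each of which the Jacobian of $F^{-k}$ varies by a factor of at most $C$, and
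$$\sum_V|F^{-k}V|\,|V|^{-p}\le C|U|^{1-p}.$$
\end{itemize}
These are Theorem 3 and the growth lemma of \cite{CZ09}; see also \cite[Sections 2 and 3]{CWZ}. They enter \cite{JPZ} in its Sections 4.5 and 4.6, and through the proof of \cite[Lemma 3.2]{JZ18}, respectively.

\subsection{Two key estimates}

The first lemma describes a single excursion. Its proof, in Appendix~\ref{app}, is elementary. Put $I_{1,i}:=\int_0^{\pi/2}\sin^{1/\alpha_i}\varphi\,d\varphi$, and write $I_1$ for the common value when $i\in\cJ_*$.

\begin{lemma}[One excursion]\label{lem:cusp}\
\begin{itemize}
\item[(a)] For $i\in\cJ$,
$$\lim_{y\to\infty}y^{\alpha_i}\,\tmu(M_i\cap\{\cR>y\})=\frac{2I_{1,i}^{\alpha_i}}{\beta_i\bar C_i^{\alpha_i-1}\mu(M)|\partial Q|}.$$
\item[(b)] There is $\kappa>0$ such that $\tf=(I_{f,i}/I_1)\cR+\cO(\cR^{1-\kappa})$ on $M_i$, for $i\in\cJ_*$.
\item[(c)] Let $i\in\cJ_*$, let $y$ be large, and define $\delta$ by $\delta^{2\beta-1}=y^{-\alpha}$. An excursion from $M_i\cap\{\cR>y\}$ enters and leaves $B_\epsilon(P_i)$ along lines that pass within $\cO(\delta^\beta)$ of $P_i$ and make an angle $\cO(\delta^{\beta-1})$ with the axis of the cusp.
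\end{itemize}
\end{lemma}

By (c), long excursions leave in a beam of opening $\delta^{\beta-1}$, but to start another one they must hit a target of the smaller size $\delta^\beta$. This is the reason for the second lemma.

\begin{lemma}[Two excursions]\label{lem:two}
There is $\kappa>0$ such that
$$\sup_{k\ge1}\tmu(\cR>y,\ \cR\circ F^k>y)=\cO(y^{-\alpha-\kappa}).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cusp}(a), we may ignore the cusps outside $\cJ_*$. Fix $i,j\in\cJ_*$ and a large $y$. We must bound $\tmu(A\cap F^{-k}B)$ for $k\ge0$, where
$$A:=F(M_i\cap\{\cR>y\}),\qquad B:=M_j\cap\{\cR>y\}.$$
Put $h:=C\delta^\beta$ and $\eta:=C\delta^{\beta-1}$ with $C$ large, so that $h\eta\asymp y^{-\alpha}$.

\emph{The target.} We claim that $|V\cap B|=\cO(h)$ for every unstable curve $V\subset M$. Along $V$, choose continuously an angle $\phi(r)$ such that $(r,\phi(r))$ points at $P_j$. Then $\phi'=K+\rho^{-1}\sin\phi$, where $\rho\ge\epsilon$ is the distance to $P_j$. By Lemma~\ref{lem:cusp}(c), on $B$ the difference $\phi-\varphi$ is within $\cO(h)$ of $2\pi\mathbb Z$. Wherever it is that close to $2\pi\mathbb Z$, we have $\sin\phi\ge-\cO(h)$, and so $\phi'>0$. Since $d\varphi/dr\le-K$, the difference increases there at a rate bounded below per unit length of $V$. It therefore crosses each of these intervals at most once, along an arc of length $\cO(h)$. Its range has bounded length, so the claim follows.

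Since $\min(1,t)\le t^p$, property (F2) now gives, for every regular unstable curve $U$,
\begin{equation}\label{target}
|U\cap F^{-k}B|\le C\sum_V|F^{-k}V|\min\Big(1,\frac h{|V|}\Big)\le C|U|\Big(\frac h{|U|}\Big)^p .
\end{equation}

\emph{The source.} In the coordinates of the cusp $P_i$, consider the ray from $(0,z)$ that makes an angle $\omega$ with the positive $s$-axis, where $|z|\le h$ and $|\omega|\le\eta$. It leaves $B_\epsilon(P_i)$ at an interior point of $Q$. Let $x(z,\omega)\in M$ be its next collision. By Lemma~\ref{lem:cusp}(c), these points cover $A$. In these parameters $\tmu$ is a constant multiple of $\cos\omega\,dz\,d\omega$.

Fix $z$. The map $\omega\mapsto x(z,\omega)$ is smooth except at the boundedly many rays that meet a vertex or are tangent to a wall. On each smooth arc,
$$
\frac{d\varphi}{dr}=-K-\frac{\sin\varphi}{\rho},\qquad |d\omega|=\frac{\sin\varphi}{\rho}\,|dr|,
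$$
where $\rho\asymp1$ is now the distance to $(0,z)$. Thus the arcs are unstable curves with bounded curvature and with $|d\varphi/dr|\asymp1$. Cut them into regular pieces along the homogeneity lines. On each piece, normalized $\omega$-measure is comparable with normalized length.

Let $\ell:=\sqrt{h\eta}$. The pieces shorter than $\ell$ have total $\omega$-measure $\cO(\ell)$. Indeed, each arc has at most two end pieces. Any other short piece crosses a whole homogeneity strip whose index $l$ satisfies $l^{-3}=\cO(\ell)$. It has $\omega$-measure $\cO(l^{-5})$, and these measures sum to $\cO(\ell^{4/3})$. We apply \eqref{target} to the remaining pieces and integrate over $z$:
$$
\tmu(A\cap F^{-k}B)\le Ch\big(\ell+\eta(h/\ell)^p\big)=Ch\eta\big(\delta^{1/2}+\delta^{p/2}\big)=\cO(y^{-\alpha}\delta^{p/2}).
$$
As $\delta$ is a negative power of $y$, the lemma follows.
\end{proof}

\subsection{Reduction to the long excursions}

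Fix $\kappa\in(0,1)$ for which both lemmas hold and $\alpha+\kappa\le\alpha_i$ for all $i\in\cJ\setminus\cJ_*$. Choose $\lambda$ with $1/(\alpha+\kappa)<\lambda<1/\alpha$, and put $u:=n^\lambda$ and $b:=\lceil\log^2n\rceil$. Then
\begin{equation}\label{scales}
nb\,u^{-\alpha-\kappa}\to0,\qquad nb^2u^{2-\alpha}=o(n^{2/\alpha}),\qquad n^{2-\alpha}=o(n^{1/\alpha}),
\end{equation}
and $\theta^b$ decays faster than every power of $n$. Define
$$
Z:=\sum_{i\in\cJ_*}\frac{I_{f,i}}{I_1}\,\cR\,\one_{M_i},\qquad X_n:=Z\,\one_{\{u<\cR\le n\}}.
$$
For $g\in L^1(\tmu)$, write $\bar g:=g-\tmu(g)$.

\begin{proposition}\label{prop:small}
We have $n^{-1/\alpha}\max_{k\le n}|S_k(\tf-\bar X_n)|\to0$ in probability.
\end{proposition}

\begin{proof}
We cut $f$ off near grazing collisions, setting $f_n:=f\cdot\min(1,n\sin\varphi)$. Let
$$Y_n:=\tf_n\one_{\{\cR\le u\}},\qquad E_n:=\tf-X_n-Y_n .$$
Kac's formula gives $\tmu(\tf)=0$, so $\tf-\bar X_n=\bar Y_n+\bar E_n$. Now
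$$
|E_n|\le|\tf-\tf_n|+|\tf-Z|\one_{\{\cR>u\}}+|\tf|\one_{\{\cR>n\}}.
$$
By Kac's formula and Lemma~\ref{lem:cusp}(a),(b), the three terms have integrals $\cO(n^{-2})$, $\cO(u^{1-\alpha-\kappa})$ and $\cO(n^{1-\alpha})$. By \eqref{scales} and $u\le n^{1/\alpha}$,
$$\tmu\Big(\max_{k\le n}|S_k\bar E_n|\Big)\le2n\,\tmu(|E_n|)=o(n^{1/\alpha}).$$

To apply (F1) to $Y_n$, we check that
\begin{equation}\label{norms}
\|Y_n\|_{\rm s}+\|Y_n\circ F^{-1}\|_{\rm u}=\cO(n^2).
\end{equation}
Along a stable manifold, $T$ decreases the width $\sin\varphi\,|dr|$ of the converging front. It also decreases $|d\varphi|$. Indeed, the angular opening of the front is constant during a flight, which says that $|d\varphi|-K|dr|=|d\varphi_1|+K_1|dr_1|$, the index $1$ referring to the next collision.

Let $x,x'$ lie on one stable manifold, at distance $\ell$. Every forward image of the arc between them thus has $\int(|d\varphi|+\sin\varphi\,|dr|)\le2\ell$. If $\sin\varphi\ge\sqrt\ell$ on the whole image, then its length is $\cO(\sqrt\ell)$. Otherwise $\sin\varphi=\cO(\sqrt\ell)$ on the whole image, and so $f_n=\cO(n\sqrt\ell)$ there. In both cases $f_n(T^kx)-f_n(T^kx')=\cO(n\ell^{\gamma/2})$. Since $Y_n$ is a sum of at most $n$ terms, $\|Y_n\|_{\rm s}=\cO(n^2)$. Time reversal gives the other half of \eqref{norms}.

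Lemma~\ref{lem:cusp}(a) gives $\tmu(Y_n^2)=\cO(u^{2-\alpha})$. Hence $\cov(Y_n,Y_n\circ F^k)=\cO(u^{2-\alpha})$ for $k\le b$, by the Cauchy--Schwarz inequality. For $k>b$ this covariance is $\cO(n^4\theta^k)$, by (F1) and \eqref{norms}. It follows that $\tmu((S_k\bar Y_n)^2)\le Ckb\,u^{2-\alpha}$ for all $k$.

The Rademacher--Menshov inequality \cite{Ser70} says that if the partial sums of a stationary sequence satisfy $\E S_k^2\le ck$ for $k\le n$, then $\E\max_{k\le n}S_k^2\le cn(\log_24n)^2$. Therefore
$$
\tmu\Big(\max_{k\le n}|S_k\bar Y_n|^2\Big)=\cO(nb^2u^{2-\alpha})=o(n^{2/\alpha}),
$$
and Markov's inequality finishes the proof.
\end{proof}

\subsection{Comparison with an independent sequence}

Let $x,x_0,x_1,\dots$ be independent points with law $\tmu$. Put $\zeta_j:=X_n(F^jx)$ and $\zeta_j^*:=X_n(x_j)$.

\begin{proposition}\label{prop:TV}
The total variation distance between the laws of $(\zeta_0,\dots,\zeta_{n-1})$ and $(\zeta_0^*,\dots,\zeta_{n-1}^*)$ tends to $0$.
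\end{proposition}

\begin{proof}
Let $\Phi:\mathbb R^n\to[0,1]$ be measurable. In $\E\,\Phi(\zeta_0,\dots,\zeta_{n-1})$, replace $\zeta_j$ by $\zeta_j^*$ for $j=0,1,\dots,n-1$ in turn. At step $j$, condition on $\zeta_0^*,\dots,\zeta_{j-1}^*$ and use stationarity. Up to sign, the change at this step is an average of quantities
$$
\Delta=\E\,\Psi(\zeta_0,\zeta_1,\dots)-\E\,\Psi(\zeta_0^*,\zeta_1,\dots)=\sum_{c\ne0}\cov(\one_{\{\zeta_0=c\}},\Psi_c).
$$
Here $0\le\Psi\le1$, $\Psi_c:=\Psi(c,\zeta_1,\dots)-\Psi(0,\zeta_1,\dots)$, and $c$ runs over the $\cO(n)$ nonzero values of $X_n$.

Let $\Psi'_c$ be obtained from $\Psi_c$ by replacing $\zeta_1,\dots,\zeta_b$ by $0$. Then $\one_{\{\zeta_0=c\}}=g_1\circ F$ and $\Psi'_c=g_2\circ F^{b+1}$, where $g_1$ is constant on unstable manifolds, $g_2$ is constant on stable manifolds, and $|g_1|,|g_2|\le1$. By (F1), their covariance is $\cO(\theta^b)$. Moreover, $|\Psi_c-\Psi'_c|\le2\sum_{k=1}^b\one_{\{\cR\circ F^k>u\}}$, and the events $\{\zeta_0=c\}$, $c\neq0$, are disjoint subsets of $\{\cR>u\}$. Hence
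$$
|\Delta|\le Cn\theta^b+2\sum_{k=1}^b\Big(\tmu(\cR>u,\ \cR\circ F^k>u)+\tmu(\cR>u)^2\Big)
=\cO(n\theta^b+b\,u^{-\alpha-\kappa}),
$$
by Lemmas~\ref{lem:cusp}(a) and~\ref{lem:two}. By \eqref{scales}, this is $o(1/n)$ uniformly in $\Psi$. Now sum over the $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
By Propositions~\ref{prop:small} and~\ref{prop:TV}, on $[0,1]$ it suffices to find the limit of $n^{-1/\alpha}\sum_{j<[nt]}\bar X_n(x_j)$. In this sum we may replace $\bar X_n$ by $\bar Z$. Indeed, $Z-X_n=Z\one_{\{\cR\le u\}}+Z\one_{\{\cR>n\}}$, where the first term has variance $\cO(u^{2-\alpha})$ and the second has $L^1$-norm $\cO(n^{1-\alpha})$. By \eqref{scales} and the inequalities of Kolmogorov and Markov, their centred partial sums are $o(n^{1/\alpha})$ in probability, uniformly up to time $n$.

The variables $Z(x_j)$ are independent, and their common law does not depend on $n$. By Lemma~\ref{lem:cusp}(a),
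$$
y^\alpha\,\tmu(\pm Z>y)\longrightarrow c_\pm:=\frac1{\mu(M)}\sum_{i\in\cJ_*,\ \pm I_{f,i}>0}\sigma_{f,i}^\alpha .
$$
For independent, identically distributed variables with such tails, Skorokhod's theorem (\cite{Sko57}, \cite[Section 4.5]{Whi02}) states that $n^{-1/\alpha}\sum_{j<[nt]}\bar Z(x_j)$ converges in the $J_1$-topology to the L\'evy motion whose law at time $1$ is that of $\mathcal Z_{\alpha,\xi,s}$, with
$$\xi=\frac{c_+-c_-}{c_++c_-}=\xi_f,\qquad s^\alpha=\frac{c_++c_-}{C_\alpha}=\frac{\sigma_f^\alpha}{C_\alpha\mu(M)} .$$
This proves the convergence on $[0,1]$. Replacing $n$ by $Ln$ gives it on $[0,L]$ for every integer $L\ge1$, and hence on $[0,\infty)$.
\end{proof}

\appendix

\section{Excursions into an asymmetric cusp}\label{app}

We fix a cusp $P=P_i$ and drop the index. In this appendix, therefore, $\beta\ge2$, $\alpha=\beta/(\beta-1)$, $\bar C$ and $I_1$ are the parameters of this cusp. Write its walls as $z=\pm g_\pm(s)$, where $g_\pm$ are convex and increasing. The width and the opening angle of the cusp are
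$$w:=g_++g_-,\qquad a:=\arctan g'_++\arctan g'_- .$$
By \eqref{walls}, if $\epsilon$ is small then for $0<s\le\epsilon$ we have $a(s)\le\pi/8$ and
\begin{equation}\label{wa}
w(s)=\frac{2\bar C}\beta s^\beta e^{\cO(s^{\beta-1})},\qquad a(s)\asymp s^{\beta-1},\qquad w(s)\le\tfrac23\,s\,a(s).
\end{equation}
The last inequality holds because $w(s)/(sa(s))\to1/\beta\le1/2$ as $s\to0$.

\subsection{The corner series}

For $x\in M_i$, let $q_1,\dots,q_N$ be the ensuing collision points in $B_\epsilon(P)$, so that $N=\cR(x)-1$. They lie alternately on the two walls. Let $s_k$ be the abscissa of $q_k$, let $g_k\in\{g_+,g_-\}$ describe its wall, and put $a_k:=\arctan g_k'(s_k)$. Let $\psi_k\in[0,\pi]$ be the angle between the velocity at $q_k$ and the tangent to the wall directed into the cusp. Thus $\psi_k$ equals the coordinate $\varphi$ on one wall and $\pi-\varphi$ on the other. The flight leaving $q_k$ has length $\tau_k$ and makes the angle $v_k:=\psi_k+a_k$ with the negative $s$-axis. For $k<N$,
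\begin{equation}\label{flight}
\psi_{k+1}=v_k+a_{k+1},\qquad \tau_k\cos v_k=s_k-s_{k+1},\qquad \tau_k\sin v_k=g_k(s_k)+g_{k+1}(s_{k+1}).
\end{equation}

Since $v_k$ increases, $s_k$ decreases to a minimum $d=s_m$ and then increases. We call $d$ the \emph{depth} of the excursion. As the walls alternate,
\begin{equation}\label{turn}
\psi_{k+1}-\psi_k=a_k+a_{k+1}\ge a(\min(s_k,s_{k+1})).
\end{equation}
Hence $(N-1)a(d)\le\pi$, so that $d$ is small when $N$ is large. From now on we assume that $d$ is small. Time reversal replaces $k$ by $N+1-k$ and $\psi_k$ by $\pi-\psi_k$, so it is enough to study $k\le m$.

Consider first the entrance. A flight in the cusp whose abscissa covers $[s,2s]$ has slope at most $w(2s)/s=\cO(s^{\beta-1})$ in absolute value. If $s_1\le\epsilon/4$, this applies to the flight arriving at $q_1$, with $s=s_1$. That flight makes the angle $|\psi_1-a_1|$ with the negative $s$-axis, so $v_1=\cO(s_1^{\beta-1})$. The same bound is trivial if $s_1>\epsilon/4$. In particular, if $s_1$ is small then the particle keeps moving towards $P$ after $q_1$. Thus $m>1$, and by time reversal $m<N$. It follows that $v_{m-1}\le\pi/2\le v_m$, that is,
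\begin{equation}\label{middle}
|\psi_m-\pi/2|\le a_m .
\end{equation}
We also have $v_1=\cO(s_2^{\beta-1})$. If $s_1\le2s_2$, this follows from the bound just proved. Otherwise the flight $q_1q_2$ covers $[s_2,2s_2]$. Together with \eqref{turn}, this gives
\begin{equation}\label{entrance}
v_1\le\psi_2\asymp s_2^{\beta-1}.
\end{equation}

Next, summing \eqref{turn} yields $\psi_k\ge(k-1)a(s_k)$ for $k\le m$. Therefore
\begin{equation}\label{apriori}
s_k^{\beta-1}=\cO(\psi_k/k)\qquad(2\le k\le m).
\end{equation}
For $2\le k<m$, \eqref{flight} and \eqref{wa} then give
$$0\le s_k-s_{k+1}\le w(s_k)\cot v_k\le\frac{w(s_k)}{\psi_k}\le\frac{2s_k}{3(k-1)} .$$
Also $\psi_{k+1}-\psi_k=\cO(\psi_k/k)$ and $\psi_{k+1}\le5\pi/8$. Hence, for $2\le k<m$,
\begin{equation}\label{slow}
s_{k+1}=s_k\,e^{\cO(1/k)},\qquad \sin t=e^{\cO(1/k)}\sin\psi_k\quad\text{for }t\in[\psi_k,\psi_{k+1}].
\end{equation}

\begin{lemma}[Adiabatic invariant]\label{lem:adiabatic}
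For $2\le k\le m$ we have $s_k^\beta\sin\psi_k=d^\beta e^{\cO(1/k)}$.
\end{lemma}

\begin{proof}
Let $2\le k<m$. By \eqref{walls}, \eqref{apriori} and \eqref{slow}, the interval $[s_{k+1},s_k]$ has length $\cO(s_k/k)$, and $g'_\pm$ vary on it by $\cO(s_k^{\beta-1}/k)$. On this interval, replace each wall by its tangent at the collision point, with an error $\cO(s_k^\beta/k^2)$. Then \eqref{flight} gives
\begin{align*}
w(s_k)+\cO(s_k^\beta/k^2)&=\tau_k(\sin v_k+\cos v_k\tan a_{k+1})=\tau_k\frac{\sin\psi_{k+1}}{\cos a_{k+1}},\\
w(s_{k+1})+\cO(s_k^\beta/k^2)&=\tau_k(\sin v_k-\cos v_k\tan a_k)=\tau_k\frac{\sin\psi_k}{\cos a_k}.
\end{align*}
Put $H_k:=w(s_k)\sin\psi_k/\cos a_k$. Both $\tau_kH_k$ and $\tau_kH_{k+1}$ are of the form
$$w(s_k)\,w(s_{k+1})\,\big(1+\cO(k^{-2})\big).$$
So $H_{k+1}=H_ke^{\cO(1/k^2)}$ when $k$ exceeds a fixed constant. For the remaining $k$, the same estimate follows from \eqref{slow}. Multiplying, we get $H_k=H_me^{\cO(1/k)}$. Finally, \eqref{wa}, \eqref{middle} and \eqref{apriori} show that $H_k=(2\bar C/\beta)\,e^{\cO(1/k)}s_k^\beta\sin\psi_k$ for $2\le k\le m$, and that $\sin\psi_m=e^{\cO(1/m)}$.
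\end{proof}

The angles $\psi_k$ are almost equally spaced in the coordinate
$$G(\psi):=\int_0^\psi\sin^{1/\alpha}t\,dt,\qquad\text{which satisfies}\quad G(\pi-\psi)=2I_1-G(\psi).$$

\begin{lemma}\label{lem:clock}
As $d\to0$, uniformly in $1\le k\le N$,
$$
\frac{I_1}{\bar Cd^{\beta-1}}=N+\cO(\log N),\qquad G(\psi_k)=\frac{2I_1k}N+\cO\Big(\frac{\log N}N\Big).
$$
\end{lemma}

\begin{proof}
For $2\le k\le m-2$, \eqref{walls}, \eqref{apriori} and \eqref{slow} give
$$\psi_{k+2}-\psi_k=a_k+2a_{k+1}+a_{k+2}=4\bar Cs_k^{\beta-1}\big(1+\cO(1/k)\big).$$
Since $\beta-1=\beta/\alpha$, it follows from \eqref{slow} and Lemma~\ref{lem:adiabatic} that
$$G(\psi_{k+2})-G(\psi_k)=4\bar C(s_k^\beta\sin\psi_k)^{1/\alpha}\big(1+\cO(1/k)\big)=4\bar Cd^{\beta-1}\big(1+\cO(1/k)\big).$$
For $k\le\min(3,m)$, \eqref{entrance} gives $G(\psi_k)=\cO(\psi_2^{1+1/\alpha})=\cO((s_2^\beta\psi_2)^{1/\alpha})=\cO(d^{\beta-1})$. Summing, and then reversing time, we obtain
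\begin{align*}
G(\psi_k)&=2\bar Cd^{\beta-1}\big(k+\cO(\log N)\big)&&(k\le m),\\
2I_1-G(\psi_k)&=2\bar Cd^{\beta-1}\big(N-k+\cO(\log N)\big)&&(k\ge m).
\end{align*}
Adding the two formulas at $k=m$ proves the first assertion. Substituting it back proves the second.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cusp}}

\emph{Part (a).} Let $s$ be small. An excursion has depth $d<s$ exactly when it crosses the vertical section of the cusp at abscissa $s$, and it then crosses inwards exactly once. The flow carries the measure $\sin\varphi\,dr\,d\varphi$ to the flux measure $\cos\omega\,dz\,d\omega$ on the inward vectors of this section, where $|\omega|<\pi/2$ is the angle with the axis. Almost every inward vector belongs to an excursion, and the total flux is $2w(s)$. Thus
\begin{equation}\label{flux}
\tmu(M_i\cap\{d<s\})=\frac{w(s)}{\mu(M)|\partial Q|}.
\end{equation}
Let $d_y:=(I_1/(\bar Cy))^{1/(\beta-1)}$. By Lemma~\ref{lem:clock}, for each $c\in(0,1)$ and all large $y$, we have in $M_i$
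$$\{d<(1-c)d_y\}\subset\{\cR>y\}\subset\{d<(1+c)d_y\}.$$
Since $w(d_y)\sim2\beta^{-1}\bar C^{1-\alpha}I_1^\alpha y^{-\alpha}$, part (a) follows from \eqref{flux} and \eqref{wa}.

\medskip
\emph{Part (b).} At each $q_k$, replace $f$ by its limit at $P$ along the same wall, with the same angle. By \eqref{apriori} and its time reversal, the total error is $\cO(\sum_ks_k^\gamma)=\cO(N^{1-\gamma/(\beta-1)})$.

By Lemma~\ref{lem:clock}, the points $G(\psi_k)$ belonging to one wall form a grid of mesh $4I_1/N$ in $[0,2I_1]$, up to errors $\cO(N^{-1}\log N)$. The function $G^{-1}$ is $\frac12$-H\"older, because $G'\ge\sin$. The contribution of each wall is therefore a Riemann sum of a $\frac\gamma2$-H\"older function, and equals
$$
\frac N{4I_1}\int_0^\pi\tf_{i,\pm}(\varphi)\sin^{1/\alpha}\varphi\,d\varphi+\cO\big(N^{1-\gamma/2}\log N\big).
$$
Here we used that the weight is unchanged by $\varphi\mapsto\pi-\varphi$. Adding the two walls and the single term $f(x)$ gives (b), for any positive $\kappa<\min(\gamma/2,\gamma/(\beta-1))$. Excursions whose depth is not small have bounded $\cR$, and for them (b) is trivial.

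\medskip
\emph{Part (c).} By \eqref{entrance} and Lemmas~\ref{lem:adiabatic} and~\ref{lem:clock},
$$s_2^{2\beta-1}\asymp s_2^\beta\sin\psi_2\asymp d^\beta\asymp N^{-\alpha}.$$
So $\cR>y$ implies $s_2=\cO(\delta)$ and $v_1=\cO(\delta^{\beta-1})$. The entering line makes the angle $|\psi_1-a_1|\le v_1$ with the axis, as required.

The line $q_1q_2$ passes through $q_2=(s_2,\cO(s_2^\beta))$ at the angle $v_1$, and hence within $\cO(\delta^\beta)$ of $P$. The entering line passes at least as close. Indeed, let $\vartheta$ be the angle between the chord $q_1P$ and the tangent at $q_1$, so that $0\le\vartheta\le a_1$ by convexity. The distances from $P$ to the entering line and to $q_1q_2$ are
$$|q_1-P|\,|\sin(\psi_1-\vartheta)|\qquad\text{and}\qquad|q_1-P|\sin(\psi_1+\vartheta),$$
and $\psi_1+\vartheta\le v_1\le\pi/2$. The statement for the exiting line follows by time reversal. \qed

\end{document}
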